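\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary (Generalized Novikov inequalities)}
\newtheorem{lemma}{Conjugation Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Circle-valued Morse functions and a conjugated mapping cone]
{Circle-valued Morse functions and the conjugation of a mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farber and Ranicki that the critical
points of a circle-valued Morse function generate a chain complex over a
noncommutative localization of the group ring. Ordinary Morse theory on a
fundamental domain provides a contractible mapping cone. Conjugating its
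differential by one matrix of the form $1-ze$ produces the required complex
together with the required chain equivalence.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the real-valued theory, in the relative form in which it will
be used.

Let $(X;Y,Y')$ be a compact smooth cobordism. Let
$\psi:(X;Y,Y')\to([0,1];\{0\},\{1\})$ be a Morse function with $c_i(\psi)$
critical points of index $i$, all in the interior. Then $X$ is homotopy
equivalent rel $Y$ to a relative CW complex with $c_i(\psi)$ cells of
dimension $i$ \cite[\S3]{Mi1}, \cite[\S3]{Mi2}. Lifting the homotopy
equivalence to a covering gives the following classical statement.

\begin{itemize}
\item[(M)] \emph{For any CW structure on $(X,Y)$ and any regular covering
$(\widetilde X,\widetilde Y)$ with group $\pi$, connected or not, there is a
chain equivalence $F\to C(\widetilde X,\widetilde Y)$, where $F$ is a based
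f.g.\ free $\Z[\pi]$-module chain complex with $\rank F_i=c_i(\psi)$.}
\end{itemize}

Next let $f:M\to S^1=\R/\Z$ be a Morse function on a closed connected
$m$-dimensional manifold, with $c_i(f)$ critical points of index $i$.
Novikov \cite{N} counted these points by a chain complex over $\Z((z))$, and
Pazhitnov \cite{P} by one over a completion of $\Z[\pi_1(M)]$. Farber and
Ranicki \cite{FR} showed that it is enough to invert certain matrices.

As in \cite{FR}, assume that $f_*:\pi_1(M)\to\pi_1(S^1)=\Z$ is onto. Let $\pi$
be its kernel, choose $z\in\pi_1(M)$ with $f_*(z)=1$, and put
\[
A=\Z[\pi],\qquad \Lambda=\Z[\pi_1(M)].
\]
Since $\pi$ is normal, $zA=Az$. We orient $\pi_1(S^1)$ so that $z$ translates
the universal cover $\widetilde M$ downwards: a lift
$\tilde f:\widetilde M\to\R$ of $f$ satisfies
\[
\tilde f(zx)=\tilde f(x)-1 .
\]
This direction is implicit in the chain map $g-zh$ of \cite{FR} and explicit
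in \cite{R}. Reversing it amounts to replacing $f$ by $-f$.

Let $\Sigma$ be the set of matrices $1-ze$, with $e$ a square matrix over $A$.
The Cohn localization $\Lambda\to\Sigma^{-1}\Lambda$ is the universal ring
morphism making every matrix in $\Sigma$ invertible \cite{C}. We write
$C(\widetilde M)$ for the cellular chain complex of $\widetilde M$, whose
chain homotopy type does not depend on the CW structure of $M$, and
$\Sigma^{-1}C(\widetilde M)=\Sigma^{-1}\Lambda\otimes_\Lambda C(\widetilde M)$.

\begin{main}[Farber and Ranicki \cite{FR}]
A Morse function $f:M\to S^1$ admits a based f.g.\ free chain complex
$\widehat C(M,f)$ over $\Sigma^{-1}\Lambda$ with the following properties:
\begin{itemize}
\item[(i)] $\widehat C_i(M,f)$ has rank $c_i(f)$ for every $i$;
\item[(ii)] there is a chain equivalence
$\widehat C(M,f)\to\Sigma^{-1}C(\widetilde M)$.
\end{itemize}
\end{main}

The proof is in section 3. Triangulate $M$ so that a regular level $N$ is a
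subcomplex. The differential of $C(\widetilde M)$ is then linear in $z$, and
its constant term is the relative differential of the cobordism $M_N$ obtained
by cutting $M$ along $N$. Statement (M) deals with the constant term. The
linear term is absorbed by a single conjugation, described in section 2.

The shortest earlier proof that we know is Ranicki's \cite{R}, which
streamlines that of \cite{FR}. Both begin by building a special model of
$C(\widetilde M)$. The cells of $N$ and the handles of $f$ are combined into
a CW model of $M_N$. The upper copy of $N$ is not a subcomplex of this model,
so its inclusion is replaced by a cellular approximation $h$. Then $M$ is
reassembled up to homotopy, and $C(\widetilde M)$ is identified with the
mapping cone of a twisted chain map $g-zh$. Finally the cells coming from $N$
are removed. In \cite{FR} this is done by explicit chain equivalences between
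block complexes. In \cite{R} it is done by showing that the localized $g-zh$
is split injective in each degree, and comparing its cone with its cokernel.
Farber's extension to closed $1$-forms \cite{F2} uses the technique of
\cite{FR}.

The present proof has none of these steps. It needs no relation between the
cells of $M$ and the handles of $f$, and no information on how the handles
meet the upper copy of $N$. The chain complex of $N$ and the maps $g,h$ do not
appear. The only calculation is the one-line identity \eqref{key}, and
$\widehat C(M,f)$ and the chain equivalence are read off from it together.

Two of the underlying ideas are known. The view of the cut manifold as the
value at $z=0$ of a polynomial family of complexes is that of Farber's
deformation complex \cite{F1}. The lemma of section 2 is a form of the
homological perturbation lemma of Brown \cite{B} and Gugenheim \cite{G}, and
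its statement is not new: see \cite{Ma,Cr,H} for perturbations of general
equivalences. For deformation retractions, Chuang and Lazarev \cite{CL} and
Vok\v r\'\i nek \cite{V} treat perturbation by conjugating with operators
built from $1+s\delta$. Mapping cones and perturbations of contractible
complexes are used in \cite{H}. What is offered here is the very short proof
of the lemma, which we have not seen elsewhere, and the direct deduction of
the Main Theorem from it.

For a ring morphism $\rho:\Lambda\to R$, let $\mu_i(M;R)$ be the least number
of generators in degree $i$ of a finite free $R$-module chain complex
equivalent to $R\otimes_\Lambda C(\widetilde M)$. If $\rho$ inverts $\Sigma$,
it factors through $\Sigma^{-1}\Lambda$. Tensoring $\widehat C(M,f)$ with $R$
then recovers the bounds of \cite{FR}.

\begin{cor}
If $\rho$ inverts $\Sigma$, then $c_i(f)\ge\mu_i(M;R)$ for all $i$.
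\end{cor}

\section{The conjugation of a mapping cone}

In this section complexes are over an arbitrary ring. The mapping cone of a
chain map $\phi:(F,d_F)\to(C,d_0)$ is the complex $(G,\partial)$ given by
\[
G_i=C_i\oplus F_{i-1},\qquad
\partial=\begin{pmatrix} d_0&\phi\\ 0&-d_F\end{pmatrix}.
\]
We use the standard fact that $\phi$ is a chain equivalence if and only if its
cone has a contraction, that is, a map $s$ of degree $1$ with
$\partial s+s\partial=1$ (\cite[Theorem 4.2.10]{S}, \cite[\S2.4]{H}).

\begin{lemma}\label{conj}
Let $\phi:(F,d_F)\to(C,d_0)$ be a chain equivalence, and let $s$ be a
contraction of its cone $(G,\partial)$. Let $d=d_0+\delta$ be a second
differential on $C$, and extend $\delta$ to $G$ by zero on $F$. Suppose that
\[
u=1+s\delta:G\to G
\]
is invertible. Then there are a differential $\hat d$ on the graded module $F$
and a chain equivalence $\hat\phi:(F,\hat d)\to(C,d)$.
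\end{lemma}

\begin{proof}
For $x\in C$ we have $\partial x=d_0x$, so that
\[
ux=(\partial s+s\partial)x+s\delta x=\partial sx+s\,dx .
\]
Apply this to $x$ and to $dx\in C$. Since $\partial^2=0$ and $d^2=0$,
\begin{equation}\label{key}
\partial ux=\partial s\,dx=u\,dx .
\end{equation}
Thus the differential $u^{-1}\partial u$ on $G$ restricts to $d$ on $C$, and
so has the form
\[
u^{-1}\partial u=\begin{pmatrix} d&\hat\phi\\ 0&-\hat d\end{pmatrix}
\]
for some maps $\hat\phi$ and $\hat d$. Its square is zero, which says that
$\hat d^{\,2}=0$ and $d\hat\phi=\hat\phi\hat d$. Hence $(G,u^{-1}\partial u)$
is the cone of the chain map $\hat\phi:(F,\hat d)\to(C,d)$. This cone has the
contraction $u^{-1}su$, so $\hat\phi$ is a chain equivalence.
\end{proof}

\begin{remark}
No formula for $\hat d$ is needed below, but one is easily extracted. Write
$sx=(kx,px)\in C\oplus F$ for $x\in C$. Then
$u=\left(\begin{smallmatrix}1+k\delta&0\\ p\delta&1\end{smallmatrix}\right)$,
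and the second column of $u^{-1}\partial u$ gives the usual perturbation
formulae
\[
\hat\phi=(1+k\delta)^{-1}\phi,\qquad
\hat d=d_F+p\delta(1+k\delta)^{-1}\phi .
\]
\end{remark}

\section{The construction of $\widehat C(M,f)$}

\begin{proof}[Proof of the Main Theorem]
After rotating $S^1$, we may assume that $0$ is a regular value of $f$. Put
\[
N=f^{-1}(0),\qquad W=\tilde f^{-1}[0,1],\qquad
W_0=\tilde f^{-1}(0)=z\,\tilde f^{-1}(1).
\]
The quotient $M_N=W/\pi$ is $M$ cut along $N$. It is a compact cobordism
between two copies of $N$, on which $\tilde f$ induces a Morse function with
$c_i(f)$ critical points of index $i$.

Every smooth manifold has a smooth triangulation, and a smooth triangulation
of the boundary extends over the manifold \cite[Theorem 10.6]{Mu}. So we may
triangulate $M_N$ with the same triangulation on both copies of $N$. Regluing
gives a finite CW structure on $M$, for which $W$ and $W_0$ are subcomplexes
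of $\widetilde M$.

Each open cell of $M$ has a lift in $W\setminus W_0=\tilde f^{-1}(0,1]$;
choose one and orient it. The chosen cells $\sigma$ form both a
$\Lambda$-basis of $C(\widetilde M)$ and an $A$-basis of $C(W,W_0)$. The cells
of $W\setminus W_0$ are the $\gamma\sigma$ with $\gamma\in\pi$, and every cell
of $W_0$ has the form $z\gamma\sigma$. The boundary of a chosen cell is a
chain in $W$. Separating its terms outside $W_0$ from its terms in $W_0$, we
write the differential of $C(\widetilde M)$ as
\[
d=d_0+\delta ,
\]
where $d_0$ has the same matrix as the differential of $C(W,W_0)$, and
$\delta$ has entries in $zA$.

By (M) there is an $A$-module chain equivalence $\phi:F\to C(W,W_0)$, with $F$
based free and $\rank F_i=c_i(f)$. Choose a contraction $s$ of its cone, and
extend the scalars of $F$, $C(W,W_0)$, $\phi$ and $s$ from $A$ to
$\Sigma^{-1}\Lambda$. The complex $C(W,W_0)$ becomes the graded module
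$\Sigma^{-1}C(\widetilde M)$ with the differential $d_0$.

The entries of $s$ lie in $A$ and those of $\delta$ lie in $zA=Az$, so the
entries of $s\delta$ lie in $zA$. In each degree, therefore, $1+s\delta$ is
given by a finite square matrix $1-ze\in\Sigma$, and is invertible over
$\Sigma^{-1}\Lambda$. Lemma~\ref{conj} now provides a chain equivalence
\[
\widehat C(M,f):=\big(\Sigma^{-1}\Lambda\otimes_AF,\ \hat d\,\big)
\xrightarrow{\ \hat\phi\ }\big(\Sigma^{-1}C(\widetilde M),\ d\big).
\]
This is (ii). The basis of $F_i$ is a basis of $\widehat C_i(M,f)$ with
$c_i(f)$ elements, which is (i).
\end{proof}

\end{document}
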